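\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\Oq}{\mathcal{O}_q}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\RInd}{\mathrm{RInd}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newenvironment{pf}{\noindent{\bf Proof:}\quad}{\quad$\square$\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
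\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{The Serre spectral sequence of a quantum principal bundle
for cyclic homology and $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected complex reductive group with simply connected derived group,
and let $q$ not be a root of unity. For every quantum principal bundle with structure
group $\Oq(G)$ we construct a spectral sequence which starts from the periodic cyclic
homology of the base and converges to that of the total space. The same holds for
homotopy $K$-theory, and for bundles with homogeneous fibres. No differential calculus,
local triviality or finiteness condition is needed. We also prove a Leray--Hirsch
theorem for quantum flag bundles, and give a closed formula for the periodic cyclic
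homology of quantum homogeneous spaces. In particular the periodic cyclic homology of
$\Oq(G)$ is the de Rham cohomology of $G$.
\end{abstract}

\section{Introduction}
There are three aims in what follows:

\smallskip\noindent
1) Constructing a Serre spectral sequence for all principal bundles over a
$q$-deformed structure group, in periodic cyclic homology and in $K$-theory.

\noindent
2) Finding a replacement for local triviality, and using it to prove a Leray--Hirsch
theorem for the associated flag bundles.

\noindent
3) Computing the periodic cyclic homology of quantum groups and of their homogeneous
spaces, in all Lie types.

\smallskip

Beggs and Brzezi\'nski \cite{BB} defined fibrations of algebras with differential
calculi, and gave a Serre spectral sequence for their de Rham cohomology (see also
\cite{BM}). They showed that a quantum homogeneous space gives such a fibration if its
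invariant 1-forms satisfy a certain condition. Both the hypothesis and the answer depend
on the calculi, and a quantum group has no preferred calculus. For the standard
bicovariant calculi on $SL_q(n)$ the cohomology is larger than the classical one
\cite{HSchu}.

The form of de Rham theory which depends on the algebra alone is Connes' periodic cyclic
homology $HP$ \cite{Co}. It is the target of the Chern--Galois character of a quantum
principal bundle \cite{BH}, and it is natural to ask whether the homology of the total
space can be computed from that of the base and the associated vector bundles. We show
that it can. If $B\subset X$ is any principal bundle with structure group $\Oq(G)$, then
the representation ring $R(G)$ acts on $HP_*(B)$ through the associated bundles, and
there is a spectral sequence
\[
E^2_{p,n}\,=\,\Tor_p^{R(G)}\big(\Z,HP_n(B)\big)\ \Longrightarrow\ HP_{p+n}(X)
\]
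(see Theorem~\ref{bundle}). Its second page is the homology of $HP_*(B)\otimes H^*(G)$
for an explicit transgression differential. The algebras $B$ and $X$ are arbitrary. The
theorem also holds for homotopy $K$-theory $KH$, and it has a version for coactions which
are not free (see Theorem~\ref{main}).

For a homogeneous space the sequence collapses. This gives the periodic cyclic homology
of $\Oq(G)^{\co H'}$ for every quotient Hopf algebra $H'$ with a normalised integral,
which is the hypothesis on the quotient made in \cite{BB}. The answer is the classical
cohomology whenever the branching rules are classical (see Corollary~\ref{classical}).
The earlier results known to us are those of Feng and Tsygan \cite{FT}, where $q$ is a
formal parameter, and the computations of Masuda, Nakagami and Watanabe \cite{MNW} for
$SU_q(2)$ and the quantum 2-spheres. The $K$-theory of the $C^*$-completions is treated
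in \cite{NT}.

In commutative geometry this form of the spectral sequence is due to Hodgkin \cite{Ho}
for spaces and to Merkurjev \cite{Me} for varieties. For noncommutative circle bundles it
is the Gysin sequence \cite{AKL,Tab2}. Its $C^*$-algebraic counterpart is the
Baum--Connes property, with coefficients, for the dual of the structure group. That is
known for $q=1$ \cite{MN} and for $SU_q(2)$ \cite{Vo}, while for $SU_q(3)$ it is proved in
\cite{VY} with trivial coefficients. Our results are algebraic, and we make no claim about
$C^*$-algebras.

The proof passes from $G$ to a Borel subgroup, then to a maximal torus, and then to the
trivial group. This route is that of Thomason, Panin and Merkurjev \cite{Th,Pa,Me}. For
varieties the middle step rests on local triviality and d\'evissage, and neither is
available here. We replace them by Theorem~\ref{ore}, which removes the quantum root
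vectors one at a time. It combines a twisted projective line, as in \cite{Gr,LT}, with
Cauchon's method of deleting derivations \cite{Cau}. This argument needs $q\neq1$. The
first step is done with Demazure operators, which are used in the same way for spaces
in \cite{HLS}.

We work over $\C$, algebras are unital, and modules are left modules. Throughout, $G$ is a
connected reductive group whose derived group is simply connected, and $q\in\C^\times$ is
not a root of unity.

\section{Homology theories for algebras with a coaction}
We shall study a coaction through its equivariant modules, so our homology theories
have to be defined on categories. Derived categories and derived functors are always taken
with their usual differential graded (dg) enhancements.

\subsection{Localising theories}

\begin{defin}
A {\em localising theory} is a functor $\hh$ from small dg categories to spectra which
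inverts Morita equivalences and takes exact sequences $\cA\to\cB\to\cB/\cA$ to cofibre
sequences. It is {\em homotopy invariant} if $\hh(\cA)\to\hh(\cA\otimes\C[t])$ is an
equivalence for every $\cA$. We write $\hh_n$ for the homotopy groups of $\hh$, and call a
functor an {\em $\hh$-equivalence} if $\hh$ takes it to an equivalence.
\end{defin}

\begin{example}
Hochschild homology $HH$ and periodic cyclic homology $HP$ are localising theories
\cite{Ke}, and so is Weibel's homotopy $K$-theory $KH$ \cite{We}. The last two are
homotopy invariant (see \cite{Tab1}). On a noetherian algebra of finite global dimension
$KH$ agrees with Quillen's $K$-theory.
\end{example}

Let $A$ be an algebra graded by an abelian group $\Gamma$, and let $M$ be a graded module.
We write $\gen{M}_A$ for the thick subcategory of the derived category of graded
$A$-modules generated by all the degree shifts of $M$, and $\Perf^\Gamma(A)=\gen{A}_A$.

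\begin{remark}
Three standard facts will be used repeatedly.

(A)\quad Suppose that $\cA$ is generated by thick subcategories $\cA_1$, $\cA_2$ with
$\RHom(\cA_1,\cA_2)=0$. Then $\hh(\cA)=\hh(\cA_1)\oplus\hh(\cA_2)$. It follows that an
exact triangle of functors $F'\to F\to F''$ gives $\hh(F)=\hh(F')+\hh(F'')$.

(B)\quad Suppose that the morphism complexes of $\cA$ have an additional grading by
integers $n\ge0$, compatible with composition. If $\hh$ is homotopy invariant, then the
inclusion of the degree zero part is an $\hh$-equivalence. The homotopy multiplies
morphisms of degree $n$ by $t^n$.

(C)\quad Let $\cT\subset\cP$ be thick subcategories of $\Perf^\Gamma(A)$. Let $L$ be an
exact functor on the derived category, with a right adjoint $\iota$ and with $L\cT=0$.
Suppose that $\cP$ is generated by $\cT$ together with objects $M$ for which the cone of
$M\to\iota LM$ is built from $\cT$ by cones and direct sums. Then $L$ is fully faithful on
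$\cP/\cT$. Indeed $\iota LM$ is the Bousfield localisation of such an $M$, so by Neeman's
theorem \cite{Ne} the morphisms $M'\to M$ in $\cP/\cT$ are the morphisms $M'\to\iota LM$.
\end{remark}

\subsection{Equivariant modules}
Let $T\subset G$ be a maximal torus with character lattice $P$, simple roots $\alpha_i$
($i\in\Pi$) and Weyl group $W$. Fix a $W$-invariant inner product on $P\otimes\mathbb R$
for which the $(\alpha_i,\alpha_i)$ are even integers. By the hypothesis on $G$ there are
$\omega_i\in P$ with $\langle\omega_i,\alpha_j^\vee\rangle=\delta_{ij}$. We write
$R(T)=\Z[P]$, with basis $z^\mu$, and $R(G)=R(T)^W$.

Let $U$ be the quantised enveloping algebra \cite{Ja}, with generators
$e_i,f_i,k_i^{\pm1}$ and
\[
\Delta e_i=e_i\otimes1+k_i\otimes e_i\ ,\qquad
\Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i\ .
\]
Let $U^+$ be the subalgebra generated by the $e_i$. For $I\subset\Pi$, let $U_I$ be generated
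by all the $e_j$ and $k_j^{\pm1}$, and the $f_i$ with $i\in I$. Let $\cM_I$ be the tensor
category of locally finite $P$-graded $U_I$-modules, where $e_i$ and $f_i$ have degrees
$\pm\alpha_i$ and $k_i$ acts in degree $\mu$ by $q^{(\alpha_i,\mu)}$. Then $\cM_\Pi$ is the
category of right comodules over $H=\Oq(G)$. It is semisimple, with Grothendieck ring $R(G)$.
The category $\cM_\emptyset$ belongs to the Borel subgroup, and its simple objects are the
one dimensional modules $\C_\mu$.

\begin{defin}
Let $X$ be a right $H$-comodule algebra. Write $\cM_I(X)$ for the category of $X$-modules in
$\cM_I$. Let $\cD_I(X)$ be the thick subcategory of its derived category generated by the
modules $X\otimes V$, for finite dimensional $V\in\cM_I$. Define
\[
\hh^G(X)=\hh(\cD_\Pi(X))\ ,\qquad \hh^T(X)=\hh(\Perf^P(X))\ .
\]
The functors $M\mapsto M\otimes V$ make $\hh^G_*(X)$ an $R(G)$-module, and make
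$\hh_*(\cD_\emptyset(X))$ and $\hh_*^T(X)$ into $R(T)$-modules.
\end{defin}

\begin{defin}
We call $B=X^{\co H}\subset X$ a {\em quantum principal bundle} if the map
$X\otimes_BX\to X\otimes H$, $x\otimes x'\mapsto xx'_{[0]}\otimes x'_{[1]}$, is bijective.
\end{defin}

\begin{propos}\label{descent}
For a quantum principal bundle, $\hh^G(X)\simeq\hh(B)$. The class of a comodule $V$ acts by
tensoring with the associated $B$-bimodule $(X\otimes V)^{\co H}$.
\end{propos}
\begin{pf}
As $H$ is cosemisimple, Schneider's theorem \cite[Theorem~I]{Sch} shows that $X\otimes_B-$ is
an equivalence from $B$-modules to $\cM_\Pi(X)$. The generators $X\otimes V$ are finitely
generated projective objects, and $X$ is one of them. Hence $\cD_\Pi(X)\simeq\Perf(B)$. For
the last statement, note that $(X\otimes_BM)\otimes V=(X\otimes V)\otimes_BM$.
\end{pf}

\section{Ore extensions}
In this section $\hh$ is a homotopy invariant localising theory. We show that $\hh$ cannot
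distinguish the Borel subgroup from the torus, and we then describe the effect of forgetting
the torus.

\subsection{Removing one variable}
Let $\chi:\Gamma\to\C^\times$ be a character of an abelian group, and write
$\chi(a)=\chi(\deg a)$ for homogeneous $a$. Let $R\subset S=\bigoplus_{n\ge0}Rx^n$ be an Ore
extension of $\Gamma$-graded algebras, with
\[
xr\,=\,\chi(r)\,rx+\delta(r)\ ,\qquad r\in R,\quad\delta(r)\in R\ .
\]
Here $x$ is homogeneous, and we put $\kappa=\chi(x)$. Let $N$ be a graded $S$-module which is
perfect over $R$. We assume that one of the following holds:

\smallskip
(a)\quad $\kappa$ is not a root of unity, $\delta$ is locally nilpotent, and $x$ acts locally
nilpotently on $N$;

(b)\quad $\delta=0$ and $xN=0$.

\smallskip\noindent
As $\delta$ is locally nilpotent, the powers of $x$ form an Ore set. With $y=x^{-1}$ the
localisation is $S_x=\bigoplus_{n\in\Z}y^nR$, and $ry=\chi(r)yr+y\delta(r)y$. So
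$S_-=\bigoplus_{n\ge0}y^nR$ is a subalgebra, $yS_-=S_-y$, and $S_-/yS_-=R$. Put
\[
N_x=S_x\otimes_RN=\bigoplus_{n\in\Z}y^n\otimes N\ ,\qquad
N_+=S\otimes_RN\ ,\qquad N_-=S_-\otimes_RN\ .
\]
The last two are the parts of $N_x$ with $n\le0$ and with $n\ge0$.

\begin{lemma}\label{koszul}
The formula $d(s\otimes m)=\chi(m)^{-1}(sx\otimes m-s\otimes xm)$ defines a homogeneous
$S_x$-linear bijection of $N_x$, and $d(N_-)=xN_-$. Up to degree shifts, there are exact
sequences
\[
0\to N_+\stackrel{d}{\to}N_+\to N\to0\ ,\qquad
0\to N\stackrel{d}{\to}(R\oplus xR)\otimes_RN\to N\to0\ .
\]
The $S$-module $N_x/N_+$ has an exhaustive increasing filtration whose quotients are shifts of
$N$.
\end{lemma}
\begin{pf}
The map is well defined, because in $d(s\otimes rm)$ the two terms containing $\delta(r)$ cancel.
We have
\[
d(y^n\otimes m)\,=\,\chi(m)^{-1}\big(y^{n-1}\otimes m-y^n\otimes xm\big)\ .
\]
So $d=d_0(1-\kappa Z)$, where $d_0(y^n\otimes m)=\chi(m)^{-1}y^{n-1}\otimes m$, and where
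$Z(y^n\otimes m)=y^{n+1}\otimes xm$ is locally nilpotent. This proves the statements about
bijectivity. Exactness of the two sequences follows by looking at the highest power of $x$.

For the filtration take the images of the $d^{-j}(N_+)$. Now $d^j(y^n\otimes m)$ is a
combination of the terms $y^nx^{j-i}\otimes x^im$, and these vanish for $i$ beyond a bound
depending only on $m$. So it lies in $N_+$ for large $j$.
\end{pf}

The next lemma uses Cauchon's homomorphism \cite{Cau}, in the form of an eigenspace
decomposition.

\begin{lemma}\label{cauchon}
The functor $S_-\otimes_R-:\gen{N}_R\to\gen{N_-}_{S_-}$ is an $\hh$-equivalence.
\end{lemma}
\begin{pf}
We first find a subalgebra $R'\subset S_-$ and an $R'$-submodule $N'\subset N_-$ which give
additional gradings
\begin{equation}\label{split}
S_-=\bigoplus_{n\ge0}y^nR'\ ,\qquad N_-=\bigoplus_{n\ge0}y^nN'\ .
\end{equation}
In case (b) we take $R'=R$ and $N'=N$. In case (a), define $\theta(s)=\chi(s)\,ysx$ for
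$s\in S_-$ and $\theta(w)=\chi(w)\,y\,d(w)$ for $w\in N_-$. Then $\theta$ is an algebra
automorphism of $S_-$, and $\theta(sw)=\theta(s)\theta(w)$. Explicitly,
\[
\theta(y^nr)=\kappa^{-n}\big(y^nr-y^{n+1}\delta(r)\big)\ ,\qquad
\theta(y^n\otimes m)=\kappa^{-n}\big(y^n\otimes m-y^{n+1}\otimes xm\big)\ .
\]
The span of the $y^{n+j}\delta^j(r)$, $j\ge0$, is finite dimensional. On it $\theta$ is
triangular, with the distinct eigenvalues $\kappa^{-n-j}$. The same applies to $N_-$. So
$\theta$ is diagonalisable, and its $\kappa^{-n}$ eigenspaces are complements to $y^{n+1}S_-$
in $y^nS_-$, and to $y^{n+1}N_-$ in $y^nN_-$. As $\theta(y)=\kappa^{-1}y$, the fixed points
$R'$ and $N'$ satisfy (\ref{split}).

Reduction modulo $y$ identifies $R'$ with $R$ and $N'$ with $N$, and (\ref{split}) shows that
$N_-=S_-\otimes_{R'}N'$. Resolve $N'$ by projective $R'$-modules. Since $N'$ is perfect, the
morphism complexes between shifts of $N_-$ are then graded by $n\ge0$, and their degree zero
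parts are the morphism complexes between shifts of $N'$. By (B), $S_-\otimes_{R'}-$ is an
$\hh$-equivalence. Hence so is its left inverse $R\otimes^L_{S_-}-$. The functor in the
statement is another right inverse of $R\otimes^L_{S_-}-$.
\end{pf}

\begin{theorem}\label{ore}
The module $N$ is perfect over $S$, and the restriction functor $\gen{N}_S\to\gen{N}_R$ is an
$\hh$-equivalence.
\end{theorem}
\begin{pf}
The first sequence of Lemma~\ref{koszul} shows that $N$ is perfect over $S$.

Consider quadruples $(M_0,M_1,u,v)$, where $M_0$ and $M_1$ are graded $R$-modules, and
$u,v:M_0\to M_1$ are linear maps of degrees $0$ and $\deg x$ with
\[
u(rm)=r\,u(m)\ ,\qquad v(rm)=\chi(r)\,r\,v(m)+\delta(r)\,u(m)\ .
\]
These are the graded modules over a triangular matrix algebra, with diagonal entries $R$ and
off-diagonal entry $R\oplus xR$. We work in its derived category. The functors taking a
quadruple to $M_0$ and to $M_1$ have the fully faithful left adjoints
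\[
P_0(M)=\big(M,(R\oplus xR)\otimes_RM\big)\ ,\qquad P_1(M)=(0,M)\ ,
\]
and $\RHom(P_0M,P_1M')=0$. Let $\cP$ be the thick subcategory generated by the shifts of
$P_0(N)$ and $P_1(N)$. It consists of perfect complexes. By (A) there is a cofibre sequence
\begin{equation}\label{first}
\hh(\gen{N}_R)\stackrel{P_1}{\longrightarrow}\hh(\cP)
\stackrel{M_0}{\longrightarrow}\hh(\gen{N}_R)\ .
\end{equation}

An $S$-module $M$ gives the quadruple $jM=(M,M,1,x)$. By the second sequence of
Lemma~\ref{koszul}, $jN$ is the cone of $d:P_1(N)\to P_0(N)$. The left adjoint of $j$ takes
both $P_i(N)$ to $N_+$, so by the first sequence it takes $jN$ to $N$. Therefore $j$ identifies
$\gen{N}_S$ with a thick subcategory $\cT\subset\cP$. Further, $\cP$ is generated by $\cT$ and
the shifts of $P_1(N)$.

An $S_-$-module $M$ gives the quadruple $\iota M=(S_-y\otimes_{S_-}M,\,M,\,u,\,v)$, where
$u(s\otimes m)=sm$ and $v(s\otimes m)=(xs)m$. The left adjoint $L$ of $\iota$ satisfies
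$LP_1(N)=N_-$ and $LP_0(N)=S_-x\otimes_RN=xN_-$. Thus $LjN$ is the cone of $d:N_-\to xN_-$,
which is zero. The unit $P_1(N)\to\iota LP_1(N)$ is the inclusion of $(0,N)$ in $(yN_-,N_-)$,
and its cokernel is
\[
(yN_-\,,\,N_-/N)\,\cong\, j(N_x/N_+)\ .
\]
By Lemma~\ref{koszul} this is built from $\cT$ by cones and direct sums. Now (C) gives a second
cofibre sequence
\begin{equation}\label{second}
\hh(\gen{N}_S)\stackrel{j}{\longrightarrow}\hh(\cP)
\stackrel{L}{\longrightarrow}\hh(\gen{N_-}_{S_-})\ .
\end{equation}
By Lemma~\ref{cauchon} the composite $LP_1$ is an $\hh$-equivalence. So (\ref{second}) shows that
$j$ and $P_1$ decompose $\hh(\cP)$ as a direct sum. By (\ref{first}), $j$ followed by $M_0$ is
then an $\hh$-equivalence, and this composite is restriction.
\end{pf}

\subsection{From the Borel subgroup to the torus}
A reduced expression for the longest element of $W$ orders the positive roots as
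$\beta_1,\dots,\beta_l$, and gives root vectors $x_j\in U^+$ of degree $\beta_j$. We take the
images of those in \cite[Chapter~8]{Ja} under the anti-automorphism of $U^+$ which fixes the
$e_i$. Let $U^{(j)}$ be the subalgebra generated by $x_1,\dots,x_j$. The following properties
are standard \cite{Ja,LS,HS}:

\smallskip
(1)\quad $U^{(j)}=\bigoplus_nU^{(j-1)}x_j^n$, and $U^{(l)}=U^+$;

(2)\quad $x_jx_i-q^{(\beta_j,\beta_i)}x_ix_j\in U^{(j-1)}$ for $i<j$;

(3)\quad $\Delta U^{(j)}\subset U_\emptyset\otimes U^{(j)}$;

(4)\quad for each $j$ there is a linear form on $P\otimes\mathbb R$ which is positive on
$\beta_j$ and negative on $\beta_1,\dots,\beta_{j-1}$.

\begin{propos}\label{borel}
For every $H$-comodule algebra $X$, the forgetful functor $\cD_\emptyset(X)\to\Perf^P(X)$ is an
$\hh$-equivalence.
\end{propos}
\begin{pf}
By (3), $R_j=X\otimes U^{(j)}$ is a $P$-graded subalgebra of the smash product of $X$ with
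$U_\emptyset$, and $X$ is a graded $R_j$-module. We have $R_0=X$. For homogeneous $a\in X$, the
only term of $\Delta x_j$ whose second factor has degree $\beta_j$ contributes
$q^{(\beta_j,\deg a)}ax_j$ to the product $x_ja$. By (1) and (3) the other terms lie in
$R_{j-1}$. Together with (2), this shows that $R_j$ is an Ore extension of $R_{j-1}$, with
\[
\chi(\mu)=q^{(\beta_j,\mu)}\ ,\qquad\kappa=q^{(\beta_j,\beta_j)}\ .
\]
If $V\subset X$ is a finite dimensional subcomodule, then $V\otimes U^{(j-1)}$ is stable under
$\delta$. The linear form in (4) is bounded above on its degrees, while $\delta$ has degree
$\beta_j$. Hence $\delta$ is locally nilpotent. The action of $x_j$ on $X$ is also locally
nilpotent, so we are in case (a). By induction on $j$, Theorem~\ref{ore} shows that
$\gen{X}_{R_l}\to\gen{X}_{R_0}=\Perf^P(X)$ is an $\hh$-equivalence.

It remains to identify $\cD_\emptyset(X)$ with $\gen{X}_{R_l}$. The objects of $\cM_\emptyset(X)$
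are the graded $R_l$-modules which are locally finite over $U^+$, and the shifts of $X$ are the
generators $X\otimes\C_\mu$. So we must compare $\Ext(X\otimes\C_\mu,M)$ in the two module
categories. By adjunction it is $\Ext_{U^+}(\C_\mu,M)$, computed in locally finite graded modules
or in all graded modules respectively. The injective objects of $\cM_\emptyset$ are direct sums
of shifts of the graded dual of $U^+$. As $U^+$ is noetherian, they are injective among all
graded modules, so the two groups agree.
\end{pf}

\subsection{Forgetting a grading}
The next result is the twisted Bass--Heller--Swan theorem (see \cite{Gr,Tab2}). We recall why it
holds in the form that we need.

\begin{propos}\label{torus}
Let $R$ be a $\Gamma$-graded algebra, and let $\Lambda\subset\Gamma$ be a free abelian subgroup of
finite rank, acting by degree shifts. Then the natural map from the homotopy orbits,
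\[
\hh(\Perf^\Gamma(R))_{h\Lambda}\longrightarrow\hh(\Perf^{\Gamma/\Lambda}(R))\ ,
\]
is an equivalence.
\end{propos}
\begin{pf}
By induction on the rank we may take $\Lambda=\Z\gamma$. Let $t$ be a central variable of degree
$\gamma$. Inverting $t$ gives an exact sequence
\[
\gen{R}_{R[t]}\longrightarrow\Perf^\Gamma(R[t])\longrightarrow
\Perf^\Gamma(R[t,t^{-1}])\simeq\Perf^{\Gamma/\Lambda}(R)\ .
\]
The functor from $\Perf^\Gamma(R)$ to the first term, which lets $t$ act by zero, is an
$\hh$-equivalence by case (b) of Theorem~\ref{ore}. The functor $M\mapsto M[t]$ to the second
term is an $\hh$-equivalence by (B). Since $M$ is the cone of $t:M[t]\to M[t]$, the first arrow
becomes one minus the shift by $\gamma$. The null homotopy of the composite comes from the
invertibility of $t$, which is the tautological identification of a module with its shift. So the
induced equivalence from the cofibre is the stated map.
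\end{pf}

\section{The flag bundle}
In this section $\hh$ is any localising theory, not necessarily homotopy invariant, and $X$ is any
$H$-comodule algebra.

\subsection{Induction from the Borel subgroup}
For $I\subset\Pi$, let $W_I$ and $Q_I$ be the Weyl group and the root lattice generated by $I$. A
weight $\mu$ is {\em $I$-antidominant} if $\langle\mu,\alpha_i^\vee\rangle\le0$ for all $i\in I$.
The Demazure operators on $R(T)$ are
\[
\partial_i(f)\,=\,\frac{f-z^{\alpha_i}s_i(f)}{1-z^{\alpha_i}}\ .
\]
They are idempotent and satisfy the braid relations, so they define operators $\partial_w$ for
$w\in W$. These are linearly independent over $R(T)$. We write $\partial_I$ for the operator of
the longest element of $W_I$. Let $\RInd_I$ be the derived right adjoint of the restriction
$\cM_I\to\cM_\emptyset$. We use two of its properties \cite{APW,RH}.

\smallskip
(I1)\quad The tensor identity: for $M\in\cM_I$ and $V\in\cM_\emptyset$, the natural map
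$M\otimes\RInd_IV\to\RInd_I(M\otimes V)$ is an isomorphism.

(I2)\quad The Borel--Weil--Bott theorem: $\RInd_I\C_\mu$ is zero or a finite dimensional simple
module placed in a single degree, and its Euler characteristic is $\partial_I(z^\mu)$. If $\mu$ is
$I$-antidominant, it is the module of lowest weight $\mu$ in degree zero, and the counit is the
projection to that weight.

\begin{lemma}\label{weights}
Every weight $\nu$ of $\RInd_I\C_\mu$ lies in $\mu+Q_I$ and has $|\nu|\le|\mu|$. Equality occurs
only if $\mu$ is $I$-antidominant and $\nu\in W_I\mu$.
\end{lemma}
\begin{pf}
By (I2) the weights can be read from $\partial_I(z^\mu)$, and the antidominant case is clear. The
weights in $\partial_i(z^\mu)$ lie on the segment from $\mu$ to $s_i\mu$, so no $\partial_i$
increases lengths. If $\langle\mu,\alpha_i^\vee\rangle>0$ for some $i\in I$, they lie in the
interior of the segment, and we use $\partial_I=\partial_I\partial_i$.
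\end{pf}

The forgetful functor $\cM_I(X)\to\cM_I$ has the exact left adjoint $X\otimes-$, so it preserves
injectives. Hence derived induction on $\cM_\emptyset(X)$ is given by $\RInd_I$ on the underlying
objects. By (I1) it takes $X\otimes V$ to $X\otimes\RInd_IV$, so it maps $\cD_\emptyset(X)$ to
$\cD_I(X)$. Since $\RInd_I\C=\C$, (I1) also shows that the restriction
$\cD_I(X)\to\cD_\emptyset(X)$ is fully faithful. Let $\Phi_I$ be the endofunctor of
$\cD_\emptyset(X)$ given by induction followed by restriction, and put $\Phi_i=\Phi_{\{i\}}$.

\subsection{The relations between the induction functors}
The following proposition is a derived form of Demazure's character formula (compare
\cite{APW}). We include a proof, which uses lengths of weights in the manner of \cite{vdK}.

\begin{propos}\label{braid}
If $s_{i_1}\cdots s_{i_n}$ is a reduced expression for the longest element of $W_I$, then
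$\Phi_{i_1}\cdots\Phi_{i_n}\cong\Phi_I$.
\end{propos}
\begin{pf}
Put $F=\Phi_{i_1}\cdots\Phi_{i_n}$. For $i\in I$ the counit $\Phi_i\Phi_I\to\Phi_I$ is invertible,
so $F\Phi_I\cong\Phi_I$. Let $C$ be the cone of the map $F\Phi_I\to F$ given by the counit of
$\Phi_I$. We have to show that $C(X\otimes\C_\mu)=0$ for every $\mu$, and by (I1) we may take
$X=\C$. Let $\lambda$ be the $I$-antidominant weight in $W_I\mu$, and put
\[
\Xi'=\{\nu\in\lambda+Q_I:|\nu|<|\lambda|\}\ ,\qquad\Xi=\Xi'\cup W_I\lambda\ .
\]
Let $\cB'\subset\cB$ be the thick subcategories generated by the $\C_\nu$ for $\nu\in\Xi'$ and for
$\nu\in\Xi$. By Lemma~\ref{weights} both are preserved by $\Phi_J$ for every $J\subset I$. The set
$\Xi'$ is finite, and by induction on its size we may suppose that $C(\cB')=0$.

First we show that $C(\cB)\subset\cB'$. Let $M\in\cB$, and let $\nu\in W_I\lambda$ be
$J$-antidominant. Then the counit gives an isomorphism of weight spaces $(\Phi_JM)_\nu\cong M_\nu$,
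as this holds on generators by Lemma~\ref{weights} and (I2). The weight spaces of $\Phi_iM$ at
$\nu$ and at $s_i\nu$ are naturally isomorphic. So for every $\nu\in W_I\lambda$ there is a natural
isomorphism $(\Phi_iM)_\nu\cong M_{\pi_i\nu}$, where $\pi_i\nu$ is whichever of $\nu$ and $s_i\nu$
is $\{i\}$-antidominant. The $\pi_i$ are idempotent and satisfy the braid relations, so
$\pi_{i_n}\cdots\pi_{i_1}\nu=\lambda$. Thus in weight $\nu$ the map $F\Phi_IM\to FM$ is identified
with the isomorphism $(\Phi_IM)_\lambda\to M_\lambda$. The cohomology of $C(M)$ therefore has all
its weights in $\Xi'$.

Next let $\cB''$ consist of the $M\in\cB$ with $\RHom(\cB',M)=0$. Finite dimensional modules have
duals, and the adjunction for $\RInd_J$ gives
\[
\RHom(\C_\nu,\Phi_JM)\,=\,\RHom\big((\Phi_J\C_{-\nu})^\vee,M\big)\ ,
\]
where $^\vee$ is the appropriate one sided dual. For $\nu\in\Xi'$ the first argument on the right
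lies in $\cB'$, by Lemma~\ref{weights}. So the $\Phi_J$ preserve $\cB''$, and
$C(\cB'')\subset\cB''\cap\cB'=0$.

Finally, $\RHom(\C_\nu,\C_{\nu'})$ is finite dimensional. It is $\C$ if $\nu=\nu'$, and otherwise
it vanishes unless $\nu'-\nu$ is a sum of positive roots. So $\cB'$ is generated by a finite
exceptional collection, and every object of $\cB$ is an extension of an object of $\cB''$ by an
object of $\cB'$. Hence $C(\cB)=0$.
\end{pf}

Write $\mathsf M=\hh_*(\cD_\emptyset(X))$, and let $\phi_I$ and $\phi_i$ be the operators on
$\mathsf M$ induced by $\Phi_I$ and $\Phi_i$. A finite dimensional $V\in\cM_\emptyset$ is filtered
by modules $\C_\mu$. So by (A) the functor $-\otimes V$ acts on $\mathsf M$ by the character of $V$.

\begin{propos}\label{rankone}
We have $\phi_i^2=\phi_i$, and for $f\in R(T)$,
\[
\phi_i\,f\,=\,s_i(f)\,\phi_i+\frac{f-s_i(f)}{1-z^{\alpha_i}}\ .
\]
\end{propos}
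\begin{pf}
Regard $\cA=\cD_{\{i\}}(X)$ as a subcategory of $\cD_\emptyset(X)$. As
$\RInd_{\{i\}}\C_{\omega_i}=0$, (I1) gives $\RHom(\cA,\cA\otimes\C_{\omega_i})=0$.

We claim that $\cA$ and $\cA\otimes\C_{\omega_i}$ generate every $X\otimes\C_\mu$. Put
$m=\langle\mu,\alpha_i^\vee\rangle$, and use induction on $|m-\frac12|$. If $m\le0$, take the simple
$V\in\cM_{\{i\}}$ with lowest weight $\mu$. If $m\ge1$, take $V\otimes\C_{\omega_i}$, where $V$ has
highest weight $\mu-\omega_i$. In both cases $\C_\mu$ is a composition factor, and all the other
factors have a smaller value of $|m-\frac12|$. This proves the claim.

By (A), $\mathsf M=\mathsf M_i\oplus z^{\omega_i}\mathsf M_i$, where $\mathsf M_i=\hh_*(\cA)$ is a
module over $R(T)^{s_i}$. The operator $\phi_i$ is the projection to the first summand. Likewise
$R(T)=R(T)^{s_i}\oplus z^{\omega_i}R(T)^{s_i}$, and $\partial_i$ is the projection to the first
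summand. So $\mathsf M=R(T)\otimes_{R(T)^{s_i}}\mathsf M_i$ with $\phi_i=\partial_i\otimes1$, and the
stated relations hold because they hold for $\partial_i$.
\end{pf}

\subsection{The Leray--Hirsch theorem}
By the Pittie--Steinberg theorem \cite{St}, $R(T)$ is a free $R(G)$-module of rank $|W|$. Moreover
the $R(G)$-valued pairing $\partial_\Pi(ff')$ on it is perfect \cite[\S1]{KL}. This is where the
hypothesis on $G$ is essential. Choose dual bases $a_w$ and $b_w$, so that
\begin{equation}\label{dual}
\sum_w a_w\,\partial_\Pi(b_wf)\,=\,f\qquad\mbox{for all }f\in R(T)\ .
\end{equation}

\begin{theorem}\label{flag}
Restriction induces an isomorphism
\[
R(T)\otimes_{R(G)}\hh^G_*(X)\,\cong\,\hh_*(\cD_\emptyset(X))\ .
\]
If $\hh$ is homotopy invariant, then both sides are isomorphic to $\hh^T_*(X)$.
\end{theorem}
\begin{pf}
By Proposition~\ref{braid} for the two element subsets $I$, the $\phi_i$ satisfy the braid
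relations. Consider the ring generated by $R(T)$ and symbols $\phi_i$, subject to the braid
relations and those of Proposition~\ref{rankone}. It is spanned over $R(T)$ by elements $\phi_w$,
$w\in W$. It acts on $R(T)$ by the Demazure operators, and this action is faithful as the
$\partial_w$ are independent. So every identity between Demazure operators and multiplications
also holds on $\mathsf M$. By Proposition~\ref{braid} for $I=\Pi$, (\ref{dual}) becomes
\[
\sum_w a_w\,\phi_\Pi\,b_w\,=\,\mathrm{id}_{\mathsf M}\ .
\]
Now $\phi_\Pi=\res\circ\ind$, where $\res$ and $\ind$ are induced by restriction and by
$\RInd_\Pi$. By (I1) and (I2), $\ind(f\,\res(m))=\partial_\Pi(f)\,m$ for $m\in\hh^G_*(X)$. These two
identities and (\ref{dual}) show that the maps
\[
f\otimes m\mapsto f\,\res(m)\ ,\qquad m'\mapsto\sum_wa_w\otimes\ind(b_wm')
\]
are mutually inverse. The last statement is Proposition~\ref{borel}.
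\end{pf}

\section{The spectral sequence}
In this section $\hh$ is a homotopy invariant localising theory, such as $HP$ or $KH$. We make $\Z$
into an $R(G)$-module by taking dimensions.

\begin{theorem}\label{main}
For every $\Oq(G)$-comodule algebra $X$ there is a natural spectral sequence
\[
E^2_{p,n}\,=\,\Tor^{R(G)}_p\big(\Z,\hh^G_n(X)\big)\ \Longrightarrow\ \hh_{p+n}(X)\ .
\]
It is concentrated in the columns $0\le p\le\dim T$, and its edge map at $p=0$ is induced by
forgetting the coaction.
\end{theorem}
\begin{pf}
Proposition~\ref{torus} gives $\hh(X)\simeq\hh^T(X)_{hP}$. The spectral sequence of these homotopy
orbits has $E^2_{p,n}=\Tor_p^{R(T)}(\Z,\hh^T_n(X))$. It converges, since it has only finitely many
nonzero columns. By Theorem~\ref{flag}, $\hh^T_n(X)=R(T)\otimes_{R(G)}\hh^G_n(X)$, and $R(T)$ is flat
over $R(G)$.
\end{pf}

We also wish to allow fibres which are homogeneous spaces. Let $L\subset G$ be the Levi subgroup of
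$I\subset\Pi$. Its derived group is again simply connected. Take a subgroup $\Lambda$ of its character
group $P^{W_I}$, and put
\begin{equation}\label{subgroup}
G'\,=\,\{g\in L:\lambda(g)=1\mbox{ for all }\lambda\in\Lambda\}\ .
\end{equation}
The corresponding quotient $\Oq(G')$ of $\Oq(G)$ has as comodules the $P/\Lambda$-graded integrable
modules over the $e_i,f_i,k_i^{\pm1}$ with $i\in I$. It is cosemisimple, and its Grothendieck ring is
$R(G')=R(L)\otimes_{\Z[\Lambda]}\Z$. The algebra $Y=X^{\co\,\Oq(G')}$ is the total space of the
associated bundle with fibre the quantum $G/G'$. It is $\Lambda$-graded, with
\[
Y_\lambda\,=\,\{a\in X_\lambda:e_ia=f_ia=0\mbox{ for all }i\in I\}\ .
\]
For $I=\emptyset$ and $\Lambda=P$ the group $G'$ is trivial, and $Y=X$.

\begin{theorem}\label{bundle}
Let $B\subset X$ be a quantum principal bundle with structure group $\Oq(G)$. Then there is a natural
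spectral sequence
\[
E^2_{p,n}\,=\,\Tor^{R(G)}_p\big(\Z,\hh_n(B)\big)\ \Longrightarrow\ \hh_{p+n}(X)\ .
\]
More generally, for $G'$ and $Y$ as above there is a spectral sequence
\[
E^2_{p,n}\,=\,\Tor^{R(G)}_p\big(R(G'),\hh_n(B)\big)\ \Longrightarrow\ \hh_{p+n}(Y)\ .
\]
If $G'=L$, then $\hh_*(Y)\cong R(L)\otimes_{R(G)}\hh_*(B)$.
\end{theorem}
\begin{pf}
The first sequence is Theorem~\ref{main} combined with Proposition~\ref{descent}.

Theorem~\ref{flag} applies both to $G$ and to $L$. So the natural map
$R(L)\otimes_{R(G)}\hh^G_*(X)\to\hh^L_*(X)$ becomes an isomorphism on applying $R(T)\otimes_{R(L)}-$.
As $R(T)$ is free over $R(L)$, the map is itself an isomorphism. For the same reason $R(L)$ is flat
over $R(G)$.

Every simple $\Oq(L)$-comodule is a summand of a finite dimensional $\Oq(G)$-comodule $V$. By
Proposition~\ref{descent}, $X\otimes V$ is a summand of a finite sum of copies of $X$. So the
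$L$-equivariant $X$-modules have the projective generator $X$. They are then also generated by the
$X\otimes\C_\lambda$ for $\lambda\in\Lambda$. The morphisms
$X\otimes\C_\lambda\to X\otimes\C_{\lambda'}$ are the right multiplications by elements of
$Y_{\lambda-\lambda'}$. Hence $\hh^L(X)\simeq\hh(\Perf^\Lambda(Y))$, compatibly with the shifts. This
proves the statement for $G'=L$, where $\Lambda=0$.

In general, Proposition~\ref{torus} gives a spectral sequence converging to $\hh_*(Y)$, with
\[
E^2_{p,n}\,=\,\Tor_p^{\Z[\Lambda]}\big(\Z,\,R(L)\otimes_{R(G)}\hh_n(B)\big)\ .
\]
Now $\Lambda$ permutes the simple representations of $L$ freely, so $R(L)$ is free over $\Z[\Lambda]$.
Tensoring a free $\Z[\Lambda]$-resolution of $\Z$ with $R(L)$ therefore gives a resolution of $R(G')$ by
flat $R(G)$-modules. This identifies the second page.
\end{pf}

\begin{remark}\label{transgression}
Put $m=\dim T$. There are simple comodules $V_1,\dots,V_m$ such that $R(G)$ is the polynomial ring on
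their classes, with the one dimensional ones inverted. So the second page for a principal bundle is the
homology of the Koszul complex
\[
\hh_*(B)\otimes{\textstyle\bigwedge}(\xi_1,\dots,\xi_m)\ ,\qquad\xi_j\mapsto[V_j]-\dim V_j\ .
\]
For $HP$ this is the homology of the base tensored with the cohomology of the fibre $G$. The generators
of the fibre transgress to the reduced classes of the associated bundles.
\end{remark}

\begin{cor}\label{gysin}
A quantum principal bundle with structure group $\Oq(SL_2)$ has a Gysin sequence
\[
\cdots\longrightarrow\hh_n(B)\xrightarrow{\,[V]-2\,}\hh_n(B)\longrightarrow\hh_n(X)
\longrightarrow\hh_{n-1}(B)\longrightarrow\cdots\ ,
\]
where $V$ is the two dimensional simple comodule.
\end{cor}
\begin{pf}
The spectral sequence has only two columns, the cokernel and the kernel of $[V]-2$.
\end{pf}

\section{Homogeneous spaces}
In this section $Y$ is an $\Oq(G)$-comodule algebra for which $\cM_\Pi(Y)$ is semisimple, and the simple
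objects have endomorphism ring $\C$. We write $R(Y)$ for the free abelian group on the simple objects. It
is an $R(G)$-module, whose structure constants are the branching rules of $Y$.

The main example is a right coideal subalgebra $Y\subset H$ such that $H$ is faithfully flat over $Y$ and
the coalgebra $H/Y^+H$ is cosemisimple. Then $\cM_\Pi(Y)$ is the category of comodules of that coalgebra,
by Takeuchi's theorem \cite{Tak,MS}. This covers the left coinvariants of any quotient Hopf algebra $H'$
with a normalised integral, and in that case $R(Y)$ is the Grothendieck ring of $H'$. The right
coinvariants $H^{\co H'}$ are anti-isomorphic to the left ones by the antipode, so they have the same $HP$
and $KH$.

\subsection{The collapse of the spectral sequence}

\begin{theorem}\label{homog}
For $Y$ as above,
\[
HP_n(Y)\,\cong\bigoplus_{p\,\equiv\,n\ \mathrm{mod}\ 2}\Tor_p^{R(G)}\big(\C,R(Y)\big)\ .
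\]
Further, $KH_0(Y)\cong\Z\otimes_{R(G)}R(Y)$, and $KH_n(Y)=0$ for $n<0$.
\end{theorem}
\begin{pf}
The category $\cD_\Pi(Y)$ is Morita equivalent to a coproduct of copies of $\C$, one for each simple object.
So $KH^G_n(Y)=R(Y)\otimes K_n(\C)$, which vanishes for $n<0$. The statements about $KH$ now follow from
Theorem~\ref{main}.

Similarly $HH^G_*(Y)$ is $R(Y)\otimes\C$, in degree zero. Theorem~\ref{flag} applies to $HH$. It shows that
the Hochschild homology of $\cD_\emptyset(Y)$ is concentrated in degree zero, where it is
\[
\mathsf N\,=\,R(T)\otimes_{R(G)}R(Y)\otimes\C\ .
\]
Truncation is functorial, so the mixed complex of $\cD_\emptyset(Y)$ is $P$-equivariantly quasi-isomorphic
to $\mathsf N$. Hence $HP(\cD_\emptyset(Y))\simeq\prod_j\mathsf N[2j]$, equivariantly. By
Propositions~\ref{borel} and~\ref{torus}, $HP(Y)$ is obtained from this by taking homotopy orbits under $P$.
That is a finite homotopy colimit, so it commutes with the product. Finally
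$H_p(P;\mathsf N)=\Tor_p^{R(G)}(\C,R(Y))$.
\end{pf}

\subsection{Comparison with the classical spaces}

\begin{cor}\label{classical}
Suppose that $R(Y)\cong R(G')$ as $R(G)$-modules, for a closed reductive subgroup $G'\subset G$. Then
\[
HP_n(Y)\,\cong\,\bigoplus_{j}H^{n+2j}(G/G';\C)\ .
\]
In particular this holds for the quantum homogeneous space $Y=\Oq(G/G')$ of every subgroup of the form
(\ref{subgroup}).
\end{cor}
\begin{pf}
The ring $R(G')$ is a finite $R(G)$-module, and the groups $\Tor^{R(G)}(\C,R(G'))$ are unchanged if we
complexify both rings and complete them at the augmentation ideal of $R(G)$. By the Atiyah--Segal theorem
\cite{AS}, the Chern character identifies these completions with those of $H^*(BG;\C)$ and $H^*(BG';\C)$.
Cartan's theorem \cite{Ca} gives
\[
H^*(G/G';\C)\,\cong\,\Tor^{H^*(BG;\C)}\big(\C,H^*(BG';\C)\big)\ .
\]
For disconnected $G'$ this follows from the connected case by taking invariants. Both rings are evenly
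graded, so the parity of the total degree is that of the homological degree. Now apply Theorem~\ref{homog}.
\end{pf}

\begin{cor}\label{group}
We have $HP_n(\Oq(G))\cong\bigoplus_jH^{n+2j}(G;\C)$. Also $KH_0(\Oq(G))=\Z$, and
$KH_1(\Oq(G))\cong\C^\times\oplus\Z^{\dim T}$.
\end{cor}
\begin{pf}
Take $G'$ to be trivial. For the last statement, Theorem~\ref{bundle} with $B=\C$ has
$E^2_{0,1}=K_1(\C)=\C^\times$ and $E^2_{1,0}=\Z^{\dim T}$. The first survives, and splits off, because the
counit is a retraction of $\C\to\Oq(G)$. The second survives because $K_n(\C)=0$ for $n<0$.
\end{pf}

For semisimple $G$ and generic $q$, the algebra $\Oq(G)$ is noetherian of finite global dimension \cite{GZ}.
In that case these are Quillen's $K$-groups, and every finitely generated projective $\Oq(G)$-module is
stably free.

\section{Examples}

\subsection{The quantum Hopf fibration}
Take $G=SL_2$, so that $R(T)=\Z[z,z^{-1}]$ and $R(G)=\Z[z+z^{-1}]$. The standard quantum sphere is the flag
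bundle of the principal bundle $\C\subset\Oq(SL_2)$. By Theorem~\ref{bundle} its odd periodic cyclic homology
vanishes, and its even homology is
\[
\C[z,z^{-1}]/(z+z^{-1}-2)\,=\,\C[z]/(z-1)^2\ .
\]
Now regard the sphere as the base of the Hopf fibration, with structure group $T$. The differential of
Remark~\ref{transgression} is multiplication by $z-1$, which has rank one. So the even and the odd homology of
$\Oq(SL_2)$ are both one dimensional, in agreement with \cite{MNW}. This differential corresponds to the map
$\mathrm d_2$ in the de Rham spectral sequence of \cite[\S8]{BB}.

\subsection{Quantum Stiefel manifolds}
Take $G=SL_n$ and $G'=SL_m$, which is of the form (\ref{subgroup}). The map $R(G)\to R(G')$ is onto, and its
kernel is generated by a regular sequence of length $n-m$. So the periodic cyclic homology of $\Oq(SL_n/SL_m)$
is, as a $\Z/2$-graded space, an exterior algebra on $n-m$ odd generators. The group $KH_0$ is $\Z$.

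\subsection{Bundles with no classical counterpart}
Let $F\in GL_N(\C)$ satisfy $\mathrm{tr}(F^{-1}F^t)=-q-q^{-1}$. Bichon \cite{Bi} associates to $F$ a principal
bundle $\C\subset X_F$ with structure group $\Oq(SL_2)$, in which the bundle associated to $V$ has dimension $N$.
The map in Corollary~\ref{gysin} is therefore multiplication by $N-2$. For $N\ge3$ we obtain
\[
HP_*(X_F)=0\ ,\qquad KH_0(X_F)=\Z/(N-2)\ .
\]
So the transgression can be nonzero even when the base is a point.

\end{document}
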